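\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Nb}{\overline N}
\newcommand{\Pb}{\overline P}
\newcommand{\nb}{\bar n}
\newcommand{\Compact}{\mathfrak K}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Second adjointness for parabolic induction of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
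\maketitle

\begin{abstract}
Let $P=LN$ be a parabolic subgroup of a real reductive group $G$. An action of $L$ on a $C^*$-algebra can be inflated to $P$ and induced to $G$, and this gives a functor between equivariant $E$-theory categories. We shall prove that the functor has a right adjoint, namely the crossed product by the unipotent radical of the opposite parabolic subgroup. The theorem holds for all separable algebras, and its proof is geometric and uses no representation theory. The same argument applies over non-archimedean fields, under a finiteness condition that cannot be omitted. We shall deduce that every action of $G$ is built from parabolically induced cuspidal actions, and we shall determine which simple groups have cuspidal actions.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group, and write $E_G$ for its equivariant $E$-theory category \cite{GHT}. The objects are the separable $C^*$-algebras with a continuous action of $G$, which we shall call $G$-algebras. Equivariant $K$-homology is a special case of the morphism groups, and the $K$-theory of the full crossed product is a functor on $E_G$. So the category involves all the unitary representations of $G$, and not only the tempered ones.

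Suppose that $G$ is a reductive group over a local field, with opposite parabolic subgroups $P=LN$ and $\Pb=L\Nb$. There is a functor of \emph{parabolic induction}
\[
\Ind_P^G\colon E_L\longrightarrow E_G ,
\]
which for instance sends $\C$ to $C(G/P)$. In the other direction there is the functor $A\mapsto A\rtimes\Nb$. Modules over $A\rtimes\Nb$ are $\Nb$-equivariant modules over $A$, so this is a natural counterpart of the Jacquet functor. Our main result is a natural isomorphism
\begin{equation}\label{eq-main}
E_G(\Ind_P^GB,\,A)\;\cong\;E_L(B,\,A\rtimes\Nb).
\end{equation}
Over $\R$ and $\C$ it holds for all $A$ and all $B$. Over a non-archimedean field it holds for all $A$, and for those $B$ on which a suitable central element of $L$ satisfies a finiteness condition. See Theorem~\ref{thm-reductive}.

The model for \eqref{eq-main} is Bernstein's second adjoint theorem for smooth representations of $p$-adic groups \cite{Bernstein}. Its literal translation to real groups is false; see the introduction to \cite{YomDin}. In search of a substitute, Clare, Crisp and Higson \cite{CCH1,CCH2} showed that parabolic induction of Hilbert modules over reduced group $C^*$-algebras has an adjoint in a weak, \emph{local} sense. Their proof rests on the classification of tempered representations, and they asked for a geometric approach. They also showed that no local adjoint exists for the full $C^*$-algebra of $\SL(2,\R)$ \cite[Proposition 5.3]{CCH2}. Tempered second adjoint theorems were later obtained by Crisp and Higson for $\SL(2,\R)$ \cite{CH}, and by Yom Din for admissible representations of general real groups \cite{YomDin}.

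Our theorem concerns actions on algebras rather than on vector spaces, and it does not imply these results. The change of setting yields an ordinary adjunction, for all real reductive groups, with no temperedness hypothesis and with a geometric proof.

The usual way to compute equivariant bivariant $K$-theory for a Lie group is Kasparov's reduction to a maximal compact subgroup \cite{Kas88}. That method reaches only the summand cut out by his idempotent $\gamma$, which is proper when $G$ is noncompact and has property (T). The isomorphism \eqref{eq-main} applies to the complementary summand too. In Section~\ref{sec-projective} we shall use it to find $\SL(4,\C)$-equivariant $K$-homology classes of infinite order on projective space that vanish on every compact subgroup. We shall also see there that $\Nb$ cannot be replaced by $N$.

The proof uses a space that interpolates between $G$ and the quotient $(G/N\times \Nb\backslash G)/L$. This degeneration is familiar from the wonderful compactification, and it underlies Bezrukavnikov and Kazhdan's proof of Bernstein's theorem \cite{BK}. We obtain a counit from it in the way that Connes obtains an index map from the tangent groupoid \cite{Connes}. The adjunction identities are then checked on two open subsets whose quotients are constant families. That idea is taken from Drinfeld and Gaitsgory's proof \cite{DG} of Braden's hyperbolic localization theorem. In operator $K$-theory, the closest earlier results we know are the duality theorems of Emerson for boundaries of hyperbolic groups \cite{Emerson} and of Popescu and Zacharias for higher-rank graph algebras \cite{PZ}.

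In Section~\ref{sec-adjunction} we shall prove the adjunction for any locally compact group with a suitable contracting element. Examples follow in Section~\ref{sec-examples}, and reductive groups are treated in Section~\ref{sec-parabolic}. There we obtain a form of Harish-Chandra's philosophy of cusp forms for $G$-algebras; see Theorems~\ref{thm-cusp} and \ref{thm-existence}.

\section{Background and Notation}

Groups and spaces will be locally compact, Hausdorff and second countable, and $C^*$-algebras will be separable. All crossed products and tensor products are the maximal ones. We denote group actions on algebras by $\alpha$, and we put $\Sigma A=C_0(\R,A)$.

\subsection{Equivariant $E$-Theory}

We shall use the following standard properties of $E_G$. See \cite[Chapters 6 and 7]{GHT}, and \cite{Meyer1} for the categorical point of view.
\begin{enumerate}[\rm (E1)]
\item Equivariant $*$-homomorphisms define morphisms, and homotopic ones define the same morphism. The inclusion of a full corner, cut out by an invariant multiplier projection, is invertible. So an equivariant Morita equivalence defines an isomorphism, by way of its linking algebra.
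\item The category $E_G$ is triangulated, and $c_0$-direct sums are countable coproducts. Every equivariant extension $0\to J\to D\to Q\to0$ has a natural boundary class in $E_G(\Sigma Q,J)$ that completes it to an exact triangle. We normalize signs so that the class of
\begin{equation}\label{eq-cone}
0\longrightarrow\Sigma Q\longrightarrow C_0(\R\cup\{+\infty\},Q)\longrightarrow Q\longrightarrow0
\end{equation}
is the identity.
\item Consider a functor from $G$-algebras to $H$-algebras that preserves extensions and invariant full corners, and commutes with tensor products by commutative algebras with trivial action. It descends to a functor $E_G\to E_H$ that preserves boundary classes.
\item Every morphism is a composition of classes of equivariant $*$-homomorphisms and inverses of such classes. Hence the naturality of a transformation between functors on $E_G$ can be checked on $*$-homomorphisms.
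\end{enumerate}
Property (E3) applies to crossed products by closed subgroups, with the residual action of a normalizing subgroup. It also applies to induction from a closed subgroup $Q\subseteq G$:
\[
\Ind_Q^GB=\bigl\{f\in C_b(G,B): f(gq)=\alpha_q^{-1}(f(g)),\ \ \|f(\cdot)\|\in C_0(G/Q)\bigr\}.
\]

\subsection{Morita Equivalences}

Let $Y$ be a right $G$-space and let $A$ be a $G$-algebra. Let $G$ act on $C_0(Y,A)$ by $(g\varphi)(y)=\alpha_g(\varphi(yg))$, and put
\[
[Y,A]_G=C_0(Y,A)\rtimes G .
\]
Any action on $Y$ that commutes with $G$ induces an action on $[Y,A]_G$. Writing $\sim$ for Morita equivalence, we have
\begin{align}
[G,A]_G&\sim A,\label{M0}\\
[Y,\Ind_Q^GB]_G&\sim[Y,B]_Q,\label{M1}\\
[Y,B]_{L\ltimes N}&\sim[Y/N,B]_L,\label{M2}\\
[Y,A]_G\rtimes N&\sim[N\backslash Y,A]_G.\label{M3}
\end{align}
In \eqref{M2} the group $N$ acts freely and properly on $Y$, and trivially on $B$. In \eqref{M3} it acts freely and properly on the left of $Y$, commuting with $G$.

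The first equivalence comes from the substitution $\varphi(g)\mapsto\alpha_g(\varphi(g))$, which identifies $[G,A]_G$, under left translation, with $A\otimes\Compact(L^2(G))$. The second is Green's imprimitivity theorem. The last two come from Green's equivalence between $C_0(Y)\rtimes N$ and the functions on the orbit space. See \cite[Chapter 4]{Williams} and \cite{Combes}. All four are natural in the coefficient algebra and equivariant for the residual group actions, and they match the ideals associated with corresponding invariant open sets.

\subsection{Mapping Tori and Families}

Let $H$ be a group, and let $D$ be an $H$-algebra with an equivariant automorphism $\sigma$. Its \emph{mapping torus} is the $H$-algebra
\[
MD=\{f\in C_b(\R,D): f(t+1)=\sigma^{-1}(f(t))\}.
\]
Write $\ev\colon MD\to D$ for evaluation at $0$. The boundary class of this surjection is, up to an isomorphism, $1-\sigma$. Therefore
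\begin{equation}\label{eq-lift}
\text{$c\in E_H(B,D)$ factors through $\ev$ if and only if $\sigma\circ c=c$.}
\end{equation}

Let $\Zb=\Z\cup\{+\infty\}$, with the order topology.

\begin{definition}
A \emph{family} of $H$-algebras is a $C_0(\Zb)$-algebra $F$ with a fiberwise action of $H$ and an equivariant automorphism $\sigma$ covering the map $k\mapsto k+1$. A \emph{constant} family is one of the form $C_0(\Zb,D)$, with $(\sigma\varphi)(k)=\sigma_D(\varphi(k-1))$ for some equivariant automorphism $\sigma_D$ of $D$.
\end{definition}

The kernel of $F\to F_\infty$ is $\bigoplus_{k\in\Z}F_k$, and taking the component in $F_0$ identifies its mapping torus with $\Sigma F_0$. So there is an extension
\[
0\longrightarrow\Sigma F_0\longrightarrow MF\longrightarrow MF_\infty\longrightarrow0 .
\]
Its boundary class is the suspension of a \emph{specialization class}
\[
\spc_F\in E_H(MF_\infty,F_0),
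\]
which is natural in $F$. If $C$ is a commutative algebra with an automorphism and with trivial $H$-action, then $F\otimes C$ is a family under the diagonal automorphism.

\begin{lemma}\label{lem-constant}
Suppose that $F$ is Morita equivalent, as a family, to a constant family. There is an isomorphism $\theta\in E_H(F_\infty,F_0)$ such that
$\spc_{F\otimes C}=(\theta\otimes1_C)\circ\ev$ for every $C$.
\end{lemma}

\begin{proof}
The linking algebra is a family, and both $\spc$ and $\ev$ are natural. Moreover the tensor product of a constant family with $C$ is constant. So it suffices to show that $\spc_F=\ev$ when $F=C_0(\Zb,D)$.

Given $\psi\in C_0(\R\cup\{+\infty\},MD)$, the formula $f(t)(k)=\psi(t+k)(t)$ defines an element $f\in MF$. This gives a morphism from the extension \eqref{eq-cone}, with $Q=MD$, to the extension defining $\spc_F$. It is the identity on quotients. On ideals it sends $\psi\in\Sigma MD$ to the function $t\mapsto\psi(t)(t)$ in $\Sigma D$. The functions $t\mapsto\psi(t)(st)$, for $0\le s\le1$, give a homotopy from this homomorphism to $\Sigma\ev$.
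\end{proof}

\section{Adjunctions from Contractions}\label{sec-adjunction}

\subsection{Definitions and Statement of the Theorem}

\begin{definition}\label{def-datum}
A \emph{contraction datum} in a group $G$ consists of closed subgroups $L$, $N$ and $\Nb$, with $L$ normalizing the other two, and a central element $a\in L$, subject to the following conditions.
\begin{enumerate}[\rm (a)]
\item Multiplication is a homeomorphism from $\Nb\times L\times N$ onto an open subset of $G$.
\item As $k\to+\infty$ one has $a^{-k}na^k\to1$ and $a^k\nb a^{-k}\to1$, uniformly for $n$ and $\nb$ in compact subsets of $N$ and $\Nb$.
\item If $k_j\to+\infty$, $u_j\to u$ and $a^{-k_j}u_ja^{k_j}\to v$ in $G$, then $u=nl$ and $v=l\nb$ for some $n\in N$, $l\in L$ and $\nb\in\Nb$.
\end{enumerate}
\end{definition}

Fix such a datum. The subgroups $P=LN$ and $\Pb=L\Nb$ are locally closed, and hence closed. We regard each $L$-algebra as a $P$-algebra on which $N$ acts trivially, and we abbreviate
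\[
\Ind B=\Ind_P^GB\qquad\text{and}\qquad\Res A=A\rtimes\Nb .
\]
These define functors $\Ind\colon E_L\to E_G$ and $\Res\colon E_G\to E_L$.

The open cell $\Nb\subseteq G/P$ determines a $\Pb$-invariant ideal $C_0(\Nb,B)$ in $\Ind B$, and therefore an $L$-equivariant inclusion
\begin{equation}\label{eq-unit}
\Compact(L^2(\Nb))\otimes B=C_0(\Nb,B)\rtimes\Nb\longrightarrow\Res\Ind B .
\end{equation}
By (E1) and (E4) it defines a natural transformation $\eta_B\colon B\to\Res\Ind B$.

\begin{definition}
An $L$-algebra $B$ is \emph{$a$-finite} if the subring of $E_L(B,B)$ generated by $\alpha_a$ and $\alpha_a^{-1}$ is finitely generated as an abelian group.
\end{definition}

This is so if $a$ acts trivially on $B$, or with finite order. If $a$ is joined to the identity by a path in the center of $L$, then every $L$-algebra is $a$-finite.

\begin{theorem}\label{thm-general}
For every $G$-algebra $A$ and every $a$-finite $L$-algebra $B$, the map
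\[
\Phi\colon E_G(\Ind B,A)\longrightarrow E_L(B,\Res A),\qquad\Phi(x)=\Res(x)\circ\eta_B,
\]
is an isomorphism.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A Degeneration of the Group}

For $k\in\Zb$ define closed subgroups of $G\times G$ by
\[
H_k=\{(u,a^{-k}ua^k):u\in G\}\quad(k\in\Z),\qquad
H_\infty=\{(nl,l\nb): n\in N,\ l\in L,\ \nb\in\Nb\}.
\]
Let $X$ be the quotient of $G\times G\times\Zb$ by the relation
\[
(g,h,k)\approx(gu,v^{-1}h,k)\qquad\text{for $(u,v)\in H_k$}.
\]
We write $ge_kh$ for the class of $(g,h,k)$. Thus $G$ acts on $X$ from both sides, and $ue_k=e_kv$ if and only if $(u,v)\in H_k$. In particular $le_k=e_kl$ for all $l\in L$.

\begin{lemma}\label{lem-X}
The quotient map is open, and $X$ is locally compact, Hausdorff and second countable.
\end{lemma}

\begin{proof}
The relation has closed graph by condition (c). By condition (b), each $(u,v)=(nl,l\nb)\in H_\infty$ is the limit of the elements
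\[
(u_k,v_k)=\bigl(nl\,a^k\nb a^{-k},\ a^{-k}na^k\,l\nb\bigr)\in H_k .
\]
Put $(u_\infty,v_\infty)=(u,v)$. A point $(g',h',k)$ near $(gu,v^{-1}h,\infty)$ is equivalent to $(g'u_k^{-1},v_kh',k)$, which is near $(g,h,\infty)$. So the saturation of an open set is open over $\infty$, and it is clearly open over $\Z$. An open equivalence relation with closed graph has Hausdorff quotient, and the other two properties pass to open images.
\end{proof}

For finite $k$ we identify the fiber $X_k$ with $G$ by $ge_kh\mapsto ga^kh$. The fiber at infinity is
\begin{equation}\label{eq-special}
X_\infty=G\times_P(\Nb\backslash G),
\end{equation}
where $P$ acts on $\Nb\backslash G$ through left translation by its quotient $L$. Conjugation by $(a,1)$ carries $H_k$ to $H_{k+1}$, so the formula
\[
\sigma(ge_kh)=ga^{-1}e_{k+1}h
\]
defines a homeomorphism of $X$. It commutes with both actions of $G$.

The space $X$ is not in general a product over $\Zb$. But it has two open subsets, each containing all the finite fibers, whose quotients are products. They are
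\[
U=\bigcup_{k\in\Zb}Ge_kN\qquad\text{and}\qquad V=\bigcup_{k\in\Zb}\Nb e_kG .
\]
Both are $\sigma$-invariant. The first is invariant under $G$ on the left and $P$ on the right, and the second under $\Pb$ on the left and $G$ on the right.

\begin{lemma}\label{lem-UV}
The sets $U$ and $V$ are open. The group $N$ acts freely and properly on $U$, and $\Nb$ acts freely and properly on $V$. The maps $ge_kn\mapsto(k,gN)$ and $\nb e_kh\mapsto(k,\Nb h)$ induce homeomorphisms
\[
U/N\cong\Zb\times G/N\qquad\text{and}\qquad\Nb\backslash V\cong\Zb\times\Nb\backslash G .
\]
On each product, $G$ and $L$ act on the second factor by translations, and $\sigma$ acts as the shift on the first factor and as translation by $a^{-1}$ on the second.
\end{lemma}

\begin{proof}
We treat $U$; the argument for $V$ is the same with left and right exchanged. The complement of $U$ has closed preimage $G\times(G\setminus\Nb LN)\times\{\infty\}$, so $U$ is open.

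Put $\nb^{(k)}=a^k\nb a^{-k}$ and $\nb^{(\infty)}=1$. By condition (b) this is a continuous function on $\Nb\times\Zb$, and we have
\begin{equation}\label{eq-normal}
ge_k\,\nb ln=\bigl(g\,\nb^{(k)}l\bigr)\,e_k\,n .
\end{equation}
Since $N\cap\Pb=\{1\}$, the action of $N$ on $U$ is free and the map $ge_kn\mapsto(k,gN)$ is well defined. Its fibers are the $N$-orbits. It is continuous by \eqref{eq-normal} and Lemma~\ref{lem-X}. The induced bijection has continuous inverse, because $(k,g)\mapsto ge_k$ is continuous. The formulas for the actions are immediate.

For properness, suppose that $x_j$ and $x_jn_j$ converge in $U$, with $n_j\in N$. We must show that $(n_j)$ has a convergent subsequence. This is clear if the limits lie in a finite fiber. Otherwise, using Lemma~\ref{lem-X} and \eqref{eq-normal} and passing to a subsequence, we can write
\[
x_j=g_je_{k_j}m_j\qquad\text{and}\qquad x_jn_j=g_j'e_{k_j}m_j' ,
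\]
where $k_j\to\infty$, the sequences $g_j,g_j'$ converge in $G$, and $m_j,m_j'$ converge in $N$. Put $u_j=g_j^{-1}g_j'$ and $v_j=m_jn_jm_j'^{-1}$. Then $(u_j,v_j)\in H_{k_j}$ and $v_j\in N$.

If $k_j=\infty$, then $v_j\in N\cap\Pb$ is trivial. If $k_j$ is finite, then $u_j=a^{k_j}v_ja^{-k_j}$ lies in $N$, and hence in a fixed compact subset of $N$. So $v_j\to1$ by condition (b), and $n_j$ converges.
\end{proof}

\subsection{The Counit}

Let $A$ be a $G$-algebra, and put $D_A=[\Nb\backslash G,A]_G$. By \eqref{M3} and \eqref{M0} there are natural $L$-equivariant equivalences
\begin{equation}\label{eq-DA}
D_A\sim[G,A]_G\rtimes\Nb\sim A\rtimes\Nb ,
\end{equation}
which we use to identify $D_A$ with $\Res A$ in $E_L$.

The algebra $F(A)=[X,A]_G$ is a family of $G$-algebras, under the left action on $X$. Its fiber at $0$ is equivalent to $A$. Induction commutes with crossed products by a commuting action, so \eqref{eq-special} gives
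\[
F(A)_\infty=\Ind D_A,\qquad\text{with $\sigma$ acting as $\Ind(\alpha_a^{-1})$.}
\]

Fix a commutative algebra $C$ with an automorphism $\beta$. (For real groups, $C=\C$ will be enough.) For an $L$-algebra $B$, let $M_CB$ be the mapping torus of $\alpha_a^{-1}\otimes\beta$ on $B\otimes C$. By (E3) this defines a functor on $E_L$, with a natural transformation $\ev\colon M_CB\to B\otimes C$. Induction commutes with mapping tori, so the specialization class of $F(A)\otimes C$ is a morphism
\[
\varepsilon_A\in E_G(\Ind M_C\Res A,\ A\otimes C).
\]
It is natural for $*$-homomorphisms, and hence natural on $E_G$. The next two propositions take the place of the usual unit--counit identities.

\begin{proposition}\label{prop-first}
For every $G$-algebra $A$ there is an automorphism $\theta_A$ of $\Res A$ in $E_L$ such that
\[
\Res(\varepsilon_A)\circ\eta_{M_C\Res A}=(\theta_A\otimes1_C)\circ\ev .
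\]
\end{proposition}

\begin{proof}
By (E3), $\Res(\varepsilon_A)$ is the specialization class of $(F(A)\rtimes\Nb)\otimes C$. Consider the subfamily
\[
F'=[V,A]_G\rtimes\Nb\subseteq F(A)\rtimes\Nb .
\]
It has the same finite fibers as the whole family. Under \eqref{eq-special}, the set $V_\infty$ is the part of $X_\infty$ that lies over the open cell of $G/P$. Therefore
\[
F'_\infty=C_0(\Nb,D_A)\rtimes\Nb=\Compact(L^2(\Nb))\otimes D_A ,
\]
with $\sigma$ acting as $1\otimes\alpha_a^{-1}$. After we tensor with $C$ and take mapping tori, the inclusion of $F'_\infty$ becomes the inclusion \eqref{eq-unit} for the algebra $M_CD_A$. By the naturality of specialization, the left side of the asserted identity is $\spc_{F'\otimes C}$, preceded by the stabilization isomorphism.

By \eqref{M3} and Lemma~\ref{lem-UV}, the family $F'$ is Morita equivalent to the constant family $C_0(\Zb,D_A)$. The result follows from Lemma~\ref{lem-constant}.
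\end{proof}

\begin{proposition}\label{prop-second}
For every $L$-algebra $B$ there is an automorphism $\theta'_B$ of $\Ind B$ in $E_G$ such that
\[
\varepsilon_{\Ind B}\circ\Ind M_C(\eta_B)=(\theta'_B\otimes1_C)\circ\Ind(\ev).
\]
\end{proposition}

\begin{proof}
Put $A=\Ind B$. Then $C_0(X,A)$ is an algebra over $X\times G/P$, and the invariant open set
\[
\{(x,hP):xh\in U\}
\]
determines a subfamily $F''\subseteq F(A)$ with the same finite fibers. Its fiber at infinity is $\Ind D'$, where $D'\subseteq D_A$ is the ideal associated with the set
\[
\{(\Nb g,hP):gh\in\Nb P\}.
\]
The substitution used for \eqref{M0} replaces $(g,hP)$ by $(g,ghP)$. So \eqref{eq-DA} matches $D'$ with the ideal $C_0(\Nb,B)\rtimes\Nb$. In other words, $\eta_B$ is the composition of an isomorphism $\mu\in E_L(B,D')$ with the inclusion of $D'$ into $D_A$. The left side of the asserted identity is therefore
$\spc_{F''\otimes C}\circ\Ind M_C(\mu)$.

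By \eqref{M1}, \eqref{M2} and Lemma~\ref{lem-UV}, there are equivalences of families
\[
F''\sim[U,B]_P\sim[U/N,B]_L=C_0\bigl(\Zb,[G/N,B]_L\bigr),
\]
and the last family is constant. Lemma~\ref{lem-constant} gives $\spc_{F''\otimes C}=(\theta\otimes1_C)\circ\Ind(\ev)$, with $\theta$ invertible. Since $\ev$ is natural, we can take $\theta'_B=\theta\circ\Ind(\mu)$.
\end{proof}

\subsection{Proof of the Adjunction Theorem}

The finiteness hypothesis enters only through the following lemma.

\begin{lemma}\label{lem-section}
If $B$ is $a$-finite, then there are a pair $(C,\beta)$ as above, a class $s\in E_L(B,M_CB)$ and a non-equivariant class $y\in E(C,\C)$ such that
\[
(1_B\otimes y)\circ\ev\circ s=1_B .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in E_L(B,B)$ be the class of $\alpha_a^{-1}$. If $\zeta=1$, take $C=\C$ and apply \eqref{eq-lift}.

In general both $\zeta$ and $\zeta^{-1}$ are integral over $\Z$. So $\zeta$ is annihilated by a monic integer polynomial $p_1$, and by an integer polynomial $p_2$ with constant term $1$. For large $m$ the polynomial $p=t^mp_1+p_2$ has both properties. Multiplication by $t$ is then an automorphism of the lattice $\Lambda=\Z[t]/(p)$. Let $\xi_0,\dots,\xi_{d-1}\in\Lambda^*$ be the basis dual to $1,t,\dots,t^{d-1}$.

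Take $C=\Sigma C(\Lambda\otimes\R/\Z)$. The characters of the torus give a homomorphism $\Lambda^*\to K_0(C)$. Choose $\beta$ to come from the automorphism of the torus that acts on $\Lambda^*$ by the inverse transpose of $t$. The tensor $\sum t^i\otimes\xi_i$ is fixed by $t\otimes\beta$, and so
\[
c=\sum_i\zeta^i\otimes\xi_i\in E_L(B,B\otimes C)
\]
is fixed by $\zeta\otimes\beta$. By \eqref{eq-lift} it has the form $\ev\circ s$. Let $y$ be restriction to the circle generated by $1\in\Lambda$, followed by the fundamental class of the circle. Then $y\circ\xi_i=\xi_i(1)$, and hence $(1_B\otimes y)\circ c=1_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Choose $C$, $s$ and $y$ as in the lemma. For $f\in E_L(B,\Res A)$ put
\[
\Psi(f)=(1_A\otimes y)\circ\varepsilon_A\circ\Ind\bigl(M_C(f)\circ s\bigr)\in E_G(\Ind B,A).
\]
Both $\Ind$ and $\Res$ commute with tensor products by non-equivariant classes. The naturality of $\eta$ and $\ev$, together with Proposition~\ref{prop-first}, gives
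\begin{align*}
\Phi\Psi(f)&=(1\otimes y)\circ\Res(\varepsilon_A)\circ\eta_{M_C\Res A}\circ M_C(f)\circ s\\
&=\theta_A\circ(1\otimes y)\circ\ev\circ M_C(f)\circ s\\
&=\theta_A\circ f\circ(1\otimes y)\circ\ev\circ s\;=\;\theta_A\circ f .
\end{align*}
So $\Phi$ is surjective. The naturality of $\varepsilon$, together with Proposition~\ref{prop-second}, gives
\begin{align*}
\Psi\Phi(x)&=x\circ(1\otimes y)\circ\varepsilon_{\Ind B}\circ\Ind M_C(\eta_B)\circ\Ind(s)\\
&=x\circ\theta'_B\circ\Ind\bigl((1\otimes y)\circ\ev\circ s\bigr)\;=\;x\circ\theta'_B .
\end{align*}
So $\Phi$ is injective.
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Algebraic Groups}

Let $G$ be the group of points of a linear algebraic group over a local field, and let $\lambda$ be a cocharacter defined over that field. Let $L$ be the centralizer of $\lambda$. Let $N$ consist of those $g$ for which $\lambda(z)g\lambda(z)^{-1}\to1$ as $z\to0$, and define $\Nb$ in the same way using $\lambda^{-1}$. Fix a scalar $z$ with $|z|>1$, and put $a=\lambda(z)$.

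\begin{proposition}\label{prop-algebraic}
These objects form a contraction datum in $G$.
\end{proposition}

\begin{proof}
Condition (a) holds because multiplication is an open immersion of schemes \cite[Proposition 2.1.8]{CGP}. For the other two, choose a faithful representation and write $g=(g_{rs})$ in blocks according to the weights of $\lambda$. The blocks of $a^{-k}ga^k$ are $z^{k(s-r)}g_{rs}$. The group $P$ is defined in $G$ by the vanishing of the blocks with $s>r$, and $\Pb$ by the vanishing of those with $s<r$. On both groups the projection to $L$ takes the block-diagonal part. Condition (b) follows at once. In condition (c), the blocks of $u$ with $s>r$ vanish, the blocks of $v$ with $s<r$ vanish, and the diagonal blocks of $u$ and $v$ agree.
\end{proof}

\subsection{The Open Cell}

A contraction datum in $G$ determines one in $\Pb$, with $N$ replaced by the trivial group. Comparing the two gives a unique extension property.

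\begin{proposition}
If $B$ is $a$-finite, then restriction to the open cell is an isomorphism
\[
E_G(\Ind_P^GB,A)\stackrel{\cong}{\longrightarrow}E_{\Pb}\bigl(C_0(\Nb,B),A\bigr).
\]
\end{proposition}

\begin{proof}
Its composition with the isomorphism $\Phi$ for $\Pb$ is the isomorphism $\Phi$ for $G$.
\end{proof}

For instance, every $\Pb$-equivariant $K$-homology class on the open cell extends uniquely to a $G$-equivariant class on $G/P$.

\subsection{The Finiteness Condition}

The hypothesis on $B$ in Theorem~\ref{thm-general} cannot be omitted.

\begin{proposition}\label{prop-failure}
Let $P$ be a proper parabolic subgroup of a reductive group over a non-archimedean local field. For $A=\C$ and $B=C^*(\Nb)$, the identity of $B$ is not in the image of $\Phi$.
\end{proposition}

\begin{proof}
Let $J\subseteq\Nb$ be a compact open subgroup. Then $C(J,B)\rtimes J$ is a full corner in $C_0(\Nb,B)\rtimes\Nb$, so the map on $K_0$ induced by $\eta_B$ factors through $K_0((\Ind B)\rtimes J)$. By naturality, the map on $K_0$ induced by any $\Phi(x)$ takes values in the image of
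\[
K_0(C^*(J))\longrightarrow K_0(C^*(\Nb)).
\]
On that image the Plancherel trace of $\Nb$ takes values in $\operatorname{vol}(J)^{-1}\Z$. Since $J$ can be arbitrarily small, the trace vanishes on the range of $\Phi(x)_*$. But it does not vanish on the class of the averaging projection of $J$.
\end{proof}

\section{Parabolic Induction}\label{sec-parabolic}

Let $G$ be the group of points of a connected reductive group over a local field, and let $P=LN$ and $\Pb=L\Nb$ be opposite parabolic subgroups. They arise from a cocharacter $\lambda$ as in Proposition~\ref{prop-algebraic}. Over $\R$ or $\C$ we take $z>1$, so that $a=\lambda(z)$ is joined to the identity within the center of $L$. Theorem~\ref{thm-general} now gives our main result.

\begin{theorem}\label{thm-reductive}
If the field is archimedean, then parabolic induction $\Ind_P^G\colon E_L\to E_G$ is left adjoint to the functor $A\mapsto A\rtimes\Nb$. If the field is non-archimedean, then the natural isomorphism \eqref{eq-main} holds for every $G$-algebra $A$ and every $a$-finite $L$-algebra $B$.\qed
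\end{theorem}

\begin{corollary}\label{cor-flag}
Over every local field, and for every closed cocompact subgroup $\Gamma\subseteq G$,
\[
E_\Gamma(C(G/P),\C)\cong E_L\bigl(\C,\,C(G/\Gamma)\rtimes\Nb\bigr).
\]
In particular $E_G(C(G/P),\C)\cong E_L(\C,C^*(\Nb))$.
\end{corollary}

\begin{proof}
As $G/\Gamma$ is compact, $\Ind_\Gamma^G$ is right adjoint to restriction on the categories of algebras. By (E3) and (E4) the same is true in $E$-theory. Now take $B=\C$ and $A=C(G/\Gamma)$ in the theorem.
\end{proof}

\subsection{Cuspidal Algebras}

From now on the field is $\R$, and complex groups are viewed as real groups.

\begin{definition}
A $G$-algebra $A$ is \emph{cuspidal} if $A\rtimes N\cong0$ in $E_L$ for every proper parabolic subgroup $P=LN$. We denote by $\mathcal I_G$ the localizing subcategory of $E_G$ generated by the algebras parabolically induced from proper parabolic subgroups.
\end{definition}

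Here \emph{localizing} means triangulated and closed under countable direct sums.

\begin{theorem}\label{thm-cusp}
Let $G$ be a real reductive group and let $A$ be a $G$-algebra.
\begin{enumerate}[\rm (a)]
\item $A$ is cuspidal if and only if $E_G(I,A)=0$ for every $I\in\mathcal I_G$.
\item There is an exact triangle $A_{\mathrm{ind}}\to A\to A_{\mathrm{cusp}}$ with $A_{\mathrm{ind}}\in\mathcal I_G$ and $A_{\mathrm{cusp}}$ cuspidal. It is unique up to isomorphism and functorial in $A$.
\item If $A\not\cong0$, then there is a nonzero morphism $\Ind_P^GB\to A$ for some parabolic subgroup $P=LN$, possibly $G$ itself, and some cuspidal $L$-algebra $B$.
\item The algebras $\Ind_P^GB$ with $B$ cuspidal generate $E_G$ as a localizing subcategory.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is immediate from Theorem~\ref{thm-reductive}.

For (b) we use the standard construction of a complementary pair of subcategories from an adjunction; compare \cite[Section 3]{Meyer2}. Put $A_0=A$, and let $A_{j+1}$ be the cone of the sum of the counits
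\[
\bigoplus_P\Ind_P^G(A_j\rtimes\Nb)\longrightarrow A_j ,
\]
taken over the finitely many proper standard parabolic subgroups. Each counit becomes a split epimorphism after the corresponding crossed product is applied. So each of these crossed product functors annihilates $A_j\to A_{j+1}$. The functors preserve triangles and direct sums, and therefore they annihilate the homotopy colimit $A_{\mathrm{cusp}}$ of the $A_j$. The fiber of $A\to A_{\mathrm{cusp}}$ is a homotopy colimit of the fibers of the maps $A\to A_j$, and these lie in $\mathcal I_G$. Uniqueness and functoriality follow from (a).

For (c), choose $\Pb$ minimal such that $B=A\rtimes\Nb$ is nonzero in $E_L$. Crossed products by unipotent radicals can be formed in stages, so $B$ is cuspidal. The morphism $\Ind_P^GB\to A$ corresponding to $1_B$ is nonzero.

Part (d) follows from (b) and induction in stages, by induction on the dimension of $G$.
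\end{proof}

In the tempered theory, the cuspidal representations are the discrete series. Here property (T) supplies a second source of cuspidal objects. Recall that if $H$ has property (T), then $C^*(H)$ contains a \emph{Kazhdan projection} $p_H$, which acts in every unitary representation as the projection onto the invariant vectors. The trivial representation shows that its class in $K_0(C^*(H))$ has infinite order. If $Y$ is an $H$-space with no invariant probability measure, then $p_H$ acts as zero in every covariant representation of $C_0(Y)$.

We shall also use some results of Kasparov \cite[Sections 4 and 5]{Kas88}. For an almost connected group $H$ with maximal compact subgroup $K$, the idempotent $\gamma_H\in E_H(\C,\C)$ factors through the algebra of functions on the tangent bundle of $H/K$. It is compatible with restriction to closed almost connected subgroups, and with pullback along surjections with amenable kernel. It equals $1$ for amenable groups, and for $\operatorname{SO}_0(n,1)$ \cite{Kas84}.

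\begin{theorem}\label{thm-existence}
Let $G$ be the group of real points of a simply connected algebraic group, and suppose that $G$ is noncompact with simple Lie algebra $\mathfrak g$. Nonzero cuspidal objects exist in $E_G$ if and only if $\mathfrak g$ is not isomorphic to $\mathfrak{so}(2m+1,1)$ for any $m$.
\end{theorem}

\begin{proof}
If $G$ does not have property (T), then $\mathfrak g$ is $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$ \cite{BHV}. So the following three cases cover all possibilities.

Suppose that $G$ has property (T). Let $Y$ be the compact convex space of probability measures on the disjoint union of the spaces $G/P$, for $P$ proper and standard. Every proper parabolic subgroup fixes a point of $Y$, so $Y$ is equivariantly contractible for that subgroup. Hence the cone of the unit map $\C\to C(Y)$ is cuspidal. There is no $G$-invariant probability measure on $Y$, since its barycenter would give one on some $G/P$. So the unit map annihilates the class of $p_G$, and its cone is nonzero.

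Suppose that $G$ has a compact Cartan subgroup $T$. No proper parabolic subgroup contains $T$, so $T$ has no fixed point on $G/P$. Tensoring $K^T_*(A)$ with the fraction field of $R(T)$ gives a homological functor of $A$ that preserves direct sums. Since $K^T_*(\Ind_P^GB)$ is a module over $K_T^0(G/P)$, Segal's localization theorem \cite{Segal} shows that this functor vanishes on $\mathcal I_G$. It does not vanish on $\C$. So $\C_{\mathrm{cusp}}$ is nonzero.

Suppose finally that $\mathfrak g=\mathfrak{so}(2m+1,1)$, and let $A$ be cuspidal. The Levi factor of a minimal parabolic subgroup contains a maximal torus $T$ of the connected maximal compact subgroup $K$. Kasparov's equivariant form of the Connes--Thom isomorphism identifies $A\rtimes N$ with $A\otimes C_0(\R^{2m})$ in $E_T$. By Bott periodicity, $A\cong0$ in $E_T$. The Dolbeault operator makes $\C$ a retract of $C(K/T)$ in $E_K$, and so $A\cong0$ in $E_K$. Since $\gamma_G=1$, the algebra $A$ is a retract of $\Ind_K^G(A\otimes C_0(\mathfrak g/\mathfrak k))$, which is zero in $E_G$.
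\end{proof}

\subsection{Projective Space}\label{sec-projective}

Let $G=\SL(4,\C)$, and let $P$ be the stabilizer of a line in $\C^4$. Then $L\cong\operatorname{GL}(3,\C)$, while $G/P$ and $G/\Pb$ are the projective spaces of lines and of hyperplanes. We first compute the part of the equivariant $K$-homology of $G/P$ that compact subgroups do not detect.

\begin{proposition}
There is an isomorphism
\[
(1-\gamma_G)\,E_G(C(G/P),\C)\cong(1-\gamma_L)\,E_L(\C,\C).
\]
In particular $E_G(C(G/P),\C)$ contains a class of infinite order whose restriction to every compact subgroup is zero.
\end{proposition}

\begin{proof}
The restriction of $\gamma_G$ to $\Pb$ is the pullback of $\gamma_L$. So the isomorphism in Corollary~\ref{cor-flag} identifies the left side with $(1-\gamma_L)E_L(\C,C^*(\Nb))$.

By the Fourier transform $C^*(\Nb)=C_0(\C^3)$, and $L$ acts transitively on the complement of the origin. The stabilizer $H$ of a nonzero vector maps onto $\operatorname{PGL}(2,\C)\cong\operatorname{SO}_0(3,1)$ with solvable kernel. So $\gamma_H=1$, and $1-\gamma_L$ annihilates $C_0(L/H)$. The exact sequence of
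\[
0\longrightarrow C_0(L/H)\longrightarrow C_0(\C^3)\longrightarrow\C\longrightarrow0
\]
now gives the isomorphism.

The restriction of $\gamma_L$ to $\SL(3,\C)$ annihilates the Kazhdan class, because it factors through the functions on a proper space. So $1-\gamma_L$ has infinite order. Finally, $1-\gamma_G$ restricts to zero on every compact subgroup.
\end{proof}

The spaces $G/P$ and $G/\Pb$ are isomorphic as $\operatorname{SU}(4)$-spaces. Nevertheless the passage to the opposite subgroup in Theorem~\ref{thm-reductive} is essential.

\begin{proposition}
The algebras $C(G/P)$ and $C(G/\Pb)$ are not isomorphic in $E_G$. Consequently $\Ind_P^G$ is not left adjoint to the functor $A\mapsto A\rtimes N$.
\end{proposition}

\begin{proof}
The stabilizer $H\cong\SL(3,\C)\ltimes\C^3$ of a nonzero vector in $\C^4$ has property (T) \cite{BHV}. It fixes a point of $G/P$, so $\C$ is a retract of $C(G/P)$ in $E_H$.

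Put $Y=G/\Pb$. The group $H$ is generated by unipotent one-parameter subgroups. By Poincar\'e recurrence, an $H$-invariant probability measure on $Y$ would be supported on their common fixed points. But $H$ preserves no hyperplane, so there is no such measure, and the unit map $u\colon\C\to C(Y)$ annihilates the class of $p_H$. Every $x\in E_H(\C,C(Y))$ factors through $u$, since $x=m\circ(x\otimes1)\circ u$, where $m$ is the multiplication of $C(Y)$. So $\C$ is not a retract of $C(Y)$ in $E_H$.

For the last assertion, Theorem~\ref{thm-reductive} shows that the left adjoint of $A\mapsto A\rtimes N$ is $\Ind_{\Pb}^G$. Left adjoints are unique, and the two induction functors differ on $\C$.
\end{proof}

Two questions remain. Over a non-archimedean field we have not described $E_G(\Ind_P^GB,A)$ for general $B$, and Proposition~\ref{prop-failure} shows that the map $\Phi$ does not do so. Over $\R$, Theorem~\ref{thm-cusp} directs attention to the cuspidal algebras. It would be of particular interest to compute the $K$-theory of their reduced crossed products, in view of the Baum--Connes conjecture with coefficients.

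\end{document}
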